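\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cont}{Cont}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\wt}{\widetilde}
\newcommand{\ssminus}{\smallsetminus}

\begin{document}

\title{A short construction of the non-linear Maslov index on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
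\noindent
Granja, Karshon, Pabiniak and Sandon extended Givental's non-linear Maslov index
from real projective spaces to lens spaces.
We give a short self-contained proof of their theorem.
Taylor's inequality takes the place of the uniqueness theory of generating functions,
and Poincar\'e duality that of the homology of joins.
An index with twisted coefficients makes Morse theory unnecessary,
and gives for all lens spaces the sharper bounds
that they obtained when the fundamental group has even order.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\phi$ be a contactomorphism of a co-oriented contact manifold $(M,\ker\alpha)$,
and write $\phi^*\alpha=e^g\alpha$.
A fixed point of $\phi$ at which $g$ vanishes is called a \emph{discriminant point}.
It is \emph{non-degenerate} if no non-zero tangent vector there
is both fixed by $d\phi$ and annihilated by $dg$.
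The contactomorphisms that possess a discriminant point form the \emph{discriminant}.
Givental \cite{Giv} found a way of counting how often
a contact isotopy of $\mathbb{RP}^{2n-1}$ is forced to cross the discriminant.
His count, the \emph{non-linear Maslov index}, is a quasimorphism (see also \cite{BS}).
It lies behind the orderability of projective space \cite{EP}
and the estimate for translated points in \cite{San}.

Granja, Karshon, Pabiniak and Sandon \cite{GKPS} carried the index over to lens spaces,
and Allais, Arlove and Sandon \cite{AAS} built spectral selectors on their construction.
More recently Cant, Kilgore and Zhang \cite{CKZ} used equivariant Floer cohomology
to obtain, for a larger class of manifolds,
a monotone index that is locally constant off the discriminant.
The quasimorphism inequality and the bounds on the jumps
are not among the properties in their main theorem.
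In this article we prove the whole main theorem of \cite{GKPS} by a much shorter argument.

Fix $k\geq2$ and integers $m_1,\dots,m_n$ prime to $k$.
Let a generator of $\Z_k$ act on $\C^n$ by the diagonal matrix with entries $e^{2\pi i m_j/k}$,
and let $L_k^{2n-1}=S^{2n-1}/\Z_k$.
The form $\sum_j(x_j\,dy_j-y_j\,dx_j)$ induces the standard contact form $\alpha$ on $L_k^{2n-1}$,
whose Reeb flow $\{r_t\}$ comes from multiplication by $e^{it}$.
All contact isotopies start at the identity.
Their classes under smooth homotopy with fixed endpoints
form the group $\wt{\Cont}_0(L_k^{2n-1})$.
An isotopy $\{\phi_t\}$ is \emph{non-negative} if $\alpha(\dot\phi_t)\geq0$ everywhere,
and \emph{positive} if $\alpha(\dot\phi_t)>0$ everywhere.

\begin{thm}\label{thm:main}
There exists a map $\mu\colon\wt{\Cont}_0(L_k^{2n-1})\to\Z$
that takes the value $2n\lceil T/2\pi\rceil$ on $[\{r_{Tt}\}_{t\in[0,1]}]$ for every $T\in\R$
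and satisfies the following.
\begin{enumerate}[(i)]
\item \emph{(Quasimorphism.)}
All $\wt\phi$ and $\wt\psi$ in $\wt{\Cont}_0(L_k^{2n-1})$ satisfy
$$
-2n\;\leq\;\mu(\wt\phi\cdot\wt\psi)-\mu(\wt\phi)-\mu(\wt\psi)\;\leq\;2\,.
$$
\item \emph{(Positivity.)}
The value of $\mu$ is at least $0$ on non-negative contact isotopies,
and at least $2n$ on positive ones.
\item \emph{(Relation with discriminant points.)}
Given a contact isotopy $\{\phi_t\}_{t\in[0,1]}$, put $m(t)=\mu([\{\phi_s\}_{s\in[0,t]}])$,
and let $0\leq t_0\leq t_1\leq 1$.
If $m(t_0)\neq m(t_1)$ then $\phi_{\underline t}$ lies in the discriminant
for some $\underline t\in[t_0,t_1]$.
Suppose that this $\underline t$ is unique and that $\phi_{\underline t}$
has finitely many discriminant points, as is the case when they are all non-degenerate.
Then $|m(t_0)-m(t_1)|\leq1$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{GKPS}.
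There the defect is bounded by $2n+1$, and the jump by $2$ for finitely many discriminant points
and by $1$ for non-degenerate ones;
the bounds $2n$ and $1$ are obtained in general only for even $k$.
Both theorems assert the existence of a map,
and we do not claim that the two maps constructed are equal.

A \emph{translated point} of $\phi$ is a discriminant point of $r_T\circ\phi$ for some $T$.
The improved bound on the jumps gives a quick proof of the following theorem of Allais \cite{A3}.

\begin{cor}\label{cor:translated}
The time-one map of any contact isotopy of $L_k^{2n-1}$ has at least $2n$ translated points.
\end{cor}

We keep Givental's scheme.
A contact isotopy is lifted to $\C^n$ and cut into small pieces,
as in Chaperon's method of broken geodesics \cite{Ch}.
The pieces are encoded in one homogeneous function $F$,
and $\mu$ measures the size of $\{F\leq0\}$.
The functions that we use are not new.
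They appear in \cite[Appendix A]{GKPS} and, in other coordinates,
in the work of Allais \cite{A1,A2,A3},
from which we take the idea of working directly with tuples of odd length (see also \cite{RO}).
What changes is the treatment of the three laborious steps of \cite{GKPS}.

The first step is independence of the choices.
In \cite{GKPS} it rests on a uniqueness theorem for generating functions with fibre variables,
proved after Th\'eret \cite{Th} by constructing and integrating Lipschitz vector fields.
In \cite{A2} one interpolates between tuples that generate the same map.
We consider a single operation, the multiplication of three consecutive pieces,
and seek no normal form.
Taylor's inequality traps the old function between two stabilizations of the new one,
and this is enough because the index is monotone.
This may be seen as an inequality version of the saddle point reduction of \cite{AZ}.

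The second step is the lower bound for the index of a direct sum.
It is proved in \cite[Appendix B]{GKPS} by developing an equivariant join operation in homology
(see also \cite{DKV,GG}).
We deduce it from subadditivity and Poincar\'e duality,
a tool that is used in \cite{AAS} to compare a contactomorphism with its inverse.

The third step is the bound on the jumps.
For an odd prime $p$ the index with coefficients in $\Fp$ is subadditive only up to an error of $1$,
and so the non-degenerate case needs a separate argument with handles.
We use instead a mod $p$ version of the homological genus of Schwarz \cite{Sch}
(the co-index of Conner and Floyd \cite{CF}),
defined by the powers of the Berstein--Schwarz class \cite{Be,Sch}.
It is exactly subadditive and is at most $1$ on finite sets,
so that one argument covers all cases and all primes.
The closest precedent that we know in contact topology
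is the use in \cite{A3} of the category weight of Fadell and Husseini \cite{FH}.

Section \ref{sec:gf} contains the computations with generating functions
and Section \ref{sec:index} the topology.
Theorem \ref{thm:main} is proved in Section \ref{sec:maslov}
and Corollary \ref{cor:translated} in Section \ref{sec:applications}.
The only results used without proof are textbook facts of algebraic topology and group cohomology.

\section{Generating functions}\label{sec:gf}

Choose a prime $p$ dividing $k$, and let $G\subset\Z_k$ be the subgroup of order $p$.
By a \emph{representation} we mean a finite dimensional unitary representation $V$ of $G$,
possibly zero, such that $G$ acts freely on $V^\times=V\ssminus\{0\}$.
The main examples are $E=\C^n$ and its powers.
All dimensions are real.
A function on $V$ is \emph{conical} if it is continuous, $G$-invariant
and positively homogeneous of degree $2$.
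We write $(F\oplus F')(x,x')=F(x)+F'(x')$.
On $E$ we use the real inner product $\langle\cdot,\cdot\rangle$
and the form $\omega(u,v)=\langle iu,v\rangle$,
so that $\sum_j(x_j\,dy_j-y_j\,dx_j)=\omega(z,dz)$.

\subsection*{Conical maps}

A \emph{conical map} is a $G$-equivariant bijection $\Phi$ of $E$,
positively homogeneous of degree $1$,
that restricts to a diffeomorphism of $E^\times$ preserving $\omega(z,dz)$.
Conical maps form a topological group for the uniform convergence of $d\Phi$ on the unit sphere.
We call $\Phi$ \emph{small} if $\|d\Phi-\id\|<\frac12$ on the unit sphere,
that is, if $\Phi-\id$ has Lipschitz constant less than $\frac12$.
This is an open condition.

A contact isotopy $\{\phi_t\}$ of $L_k^{2n-1}$ lifts uniquely
to a contact isotopy $\{\bar\phi_t\}$ of $S^{2n-1}$, which commutes with $\Z_k$.
If $\bar\phi_t$ multiplies the contact form by $e^{g_t}$ then
$$
\Phi_t(\rho u)=\rho\,e^{-g_t(u)/2}\,\bar\phi_t(u)\qquad(\rho\geq0,\ |u|=1)
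$$
defines a path of conical maps, the \emph{lift} of $\{\phi_t\}$.
Lifting respects products and homotopies with fixed endpoints.
The formula shows that non-zero fixed points of $\Phi_t$
lie on rays over discriminant points of $\phi_t$.
It also shows that $\omega(\Phi_t(z),\dot\Phi_t(z))$ is non-negative (positive) for $z\neq0$
when $\{\phi_t\}$ is non-negative (positive).

\begin{lemma}\label{lem:elementary}
If $\Phi$ is small then $z\mapsto w=\frac12(z+\Phi(z))$ is a homeomorphism of $E$, and
$$
f_\Phi(w)=\tfrac12\,\omega(z,\Phi(z))
$$
defines a conical function that depends continuously on $\Phi$.
It is $\mathcal C^1$, its gradient is $\nabla f_\Phi(w)=i(z-\Phi(z))$,
and this gradient has Lipschitz constant less than $\frac23$.
Along a smooth path of small maps we have
$\partial_tf_{\Phi_t}(w)=\frac12\,\omega(\Phi_t(z),\dot\Phi_t(z))$,
where $w=\frac12(z+\Phi_t(z))\neq 0$.
\end{lemma}

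\begin{proof}
The map $z\mapsto w$ differs from the identity by a map with Lipschitz constant less than $\frac14$.
It therefore has an inverse, which is $\frac43$-Lipschitz, equivariant, homogeneous,
smooth off the origin, and continuous in $\Phi$.
For a smooth (possibly constant) path, regard $Z=\Phi_t(z)$ and $w=\frac12(z+Z)$
as functions of $(t,z)$, with $z\neq0$.
Expanding, and using that each $\Phi_t$ preserves $\omega(z,dz)$, we get
$$
d\big(\tfrac12\omega(z,Z)\big)-\omega(z-Z,dw)
=\tfrac12\big(\omega(Z,dZ)-\omega(z,dz)\big)
=\tfrac12\,\omega(Z,\dot\Phi_t(z))\,dt\,.
$$
This gives both derivatives.
At the origin the gradient exists and is zero, because $f_\Phi(w)=O(|w|^2)$.
The Lipschitz constant of the gradient is less than $\frac12\cdot\frac43$.
\end{proof}

For instance, the small rotation $z\mapsto e^{i\theta}z$ has $f(w)=\tan(\theta/2)\,|w|^2$.

\subsection*{The generating function of a word}

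A \emph{word} is a tuple $\sigma=(\sigma_1,\dots,\sigma_N)$ of small maps with $N$ odd.
Its \emph{generating function} is the conical function on $E^N$ given by
$$
F_\sigma(w)=\sum_{j=1}^Nf_{\sigma_j}(w_j)+Q_N(w),
\qquad
Q_N(w)=2\sum_{j<l}(-1)^{j+l}\,\omega(w_j,w_l)\,.
$$
It is $\mathcal C^1$ with Lipschitz gradient. Note that $Q_1=0$ and
\begin{equation}\label{eq:Q3}
Q_3(w_1,w_2,w_3)=-2\,\omega(w_2-w_1,\,w_3-w_2)\,.
\end{equation}
Put $q(w)=w_1-w_2+\dots+w_N$.
If $w$ is cut into consecutive blocks $w^1,\dots,w^r$ of odd lengths $N_1,\dots,N_r$,
then the block $w^s$ starts at an index of the same parity as $s$.
Collecting the terms that involve two different blocks, we obtain
\begin{equation}\label{eq:blocks}
Q_N(w)=\sum_{s=1}^rQ_{N_s}(w^s)+Q_r\big(q(w^1),\dots,q(w^r)\big)\,.
\end{equation}
In particular, by \eqref{eq:Q3}, any two words $\sigma$ and $\tau$ satisfy
\begin{equation}\label{eq:concatenation}
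F_{(\tau,\sigma,\id)}\big(w,w',q(w')\big)=F_\tau(w)+F_\sigma(w')\,.
\end{equation}

\begin{lemma}\label{lem:critical}
\begin{enumerate}[(i)]
\item The linear map $q$ restricts to a bijection from the critical points of $F_\sigma$
to the fixed points of $\sigma_N\circ\dots\circ\sigma_1$.
\item With respect to $|w|^2$, the Hermitian form $Q_N$ has the eigenvalues $-\tan(\pi m/N)$,
for integers $|m|<N/2$. Each eigenspace has dimension $2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N$ is odd, each $w\in E^N$ can be written in a unique way as $w_j=\frac12(v_j+v_{j+1})$
with $v_{N+1}=v_1$; explicitly, $v_1=q(w)$ and $v_{j+1}=2w_j-v_j$.
In these variables the sums below telescope:
$$
\nabla_{w_j}Q_N=2i\,(-1)^j\Big(\sum_{l<j}(-1)^lw_l-\sum_{l>j}(-1)^lw_l\Big)=i\,(v_{j+1}-v_j)\,.
$$
Write also $w_j=\frac12(z_j+\sigma_j(z_j))$.
Then $\nabla_{w_j}F_\sigma=i\,(z_j-\sigma_j(z_j)+v_{j+1}-v_j)=2i\,(z_j-v_j)$.
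This vanishes if and only if $v_{j+1}=\sigma_j(v_j)$, which proves (i).
For (ii), take $v_j=e^{2\pi imj/N}u$ with $u\in E$.
Then $\nabla Q_N(w)=-2\tan(\pi m/N)\,w$.
We have found $N$ distinct eigenvalues, each with multiplicity at least $2n$,
and $\dim E^N=2nN$.
\end{proof}

\subsection*{Merging}

The next statement is our substitute for the uniqueness of generating functions.

\begin{prop}[Merging]\label{prop:merging}
Suppose that three consecutive entries of a word $\sigma$ of length $N$ have a small product
$\Phi=\sigma_{j+2}\circ\sigma_{j+1}\circ\sigma_j$,
and let $\sigma'$ be the word in which they are replaced by $\Phi$.
Then there are an equivariant homeomorphism $h\colon E^{N-2}\times E^2\to E^N$
and non-degenerate invariant Hermitian forms $P_\pm$ on $E^2$,
each with negative subspace of dimension $2n$, such that
$$
F_{\sigma'}\oplus P_-\;\leq\;F_\sigma\circ h\;\leq\;F_{\sigma'}\oplus P_+\,.
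$$
\end{prop}

\begin{proof}
Apply \eqref{eq:blocks} with the block $(w_j,w_{j+1},w_{j+2})$ and all other blocks of length one.
This reduces the claim to the case $N=3$,
where $F_{\sigma'}=f_\Phi$ and we find an $h$ with $q(h(x,a,b))=x$.

Given $x\in E$, define $z_1$ by $x=\frac12(z_1+\Phi(z_1))$,
and put $z_{l+1}=\sigma_l(z_l)$ and $w_l=\frac12(z_l+z_{l+1})$ for $l=1,2,3$.
Then $q(w)=x$. Set
$$
h(x,a,b)=(w_1-b,\ w_2+a-b,\ w_3+a)\,.
$$
The vectors $(-b,a-b,a)$ parametrize $\ker q$, so $h$ is an equivariant homeomorphism.
By \eqref{eq:Q3},
$$
F_\sigma(h(x,a,b))=f_{\sigma_1}(w_1-b)+f_{\sigma_2}(w_2+a-b)+f_{\sigma_3}(w_3+a)
-\tfrac12\,\omega(z_3-z_1+2a,\ z_4-z_2+2b)\,.
$$
We expand this at $a=b=0$, using Lemma \ref{lem:elementary}. The constant term is
$$
\tfrac12\big(\omega(z_1,z_2)+\omega(z_2,z_3)+\omega(z_3,z_4)-\omega(z_3-z_1,z_4-z_2)\big)
=\tfrac12\,\omega(z_1,z_4)=f_\Phi(x)\,,
$$
and the linear term is
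$$
\omega(z_2-z_4,a)-\omega(z_1-z_3,b)-\omega(a,z_4-z_2)-\omega(z_3-z_1,b)=0\,.
$$
Let $\ell<\frac23$ be a Lipschitz constant for the three gradients $\nabla f_{\sigma_l}$,
and let $c=\frac32\ell<1$. Taylor's inequality gives
$$
\big|F_\sigma(h(x,a,b))-f_\Phi(x)+2\,\omega(a,b)\big|
\leq\tfrac\ell2\big(|b|^2+|a-b|^2+|a|^2\big)\leq c\,\big(|a|^2+|b|^2\big)\,.
$$
So we can take
\[
P_\pm(a,b)=-2\,\omega(a,b)\pm c\,\big(|a|^2+|b|^2\big)
=\tfrac{1\pm c}2\,|ia-b|^2-\tfrac{1\mp c}2\,|ia+b|^2\,.\qedhere
\]
\end{proof}

\section{The cohomological index}\label{sec:index}

Let $V$ be a representation, $S(V)$ its unit sphere and $L(V)=S(V)/G$.
Let $R=\Fp[G]$, and let $U\subset V^\times$ be open and invariant.
An $R$-module $M$ defines a local system on $U/G$,
and the classifying map of $U\to U/G$ induces a homomorphism $H^*(G;M)\to H^*(U/G;M)$.
It is natural for equivariant maps and compatible with products.
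We say that the classes in its kernel \emph{vanish on $U$}.
We need the following standard facts.
\begin{enumerate}[(H1)]
\item There are classes $\eta\in H^1(G;\Fp)$ and $\beta\in H^2(G;\Fp)$
such that the $\beta^a$ and $\eta\beta^a$ form a basis of $H^*(G;\Fp)$,
and the Bockstein homomorphism sends $\eta\beta^a$ to $\beta^{a+1}$.
The map $H^j(G;\Fp)\to H^j(L(V);\Fp)$ is bijective for $j<\dim V$
\cite[Example 3.41 and Section 3.E]{Ha}.
\item (Periodicity.) For every $R$-module $M$,
each class in $H^{2a}(G;M)$ is the product of $\beta^a$ with an element of $H^0(G;M)$
\cite[Section VI.9]{Br}.
\end{enumerate}

\subsection*{The genus of an invariant set}

Let $I\subset R$ be the augmentation ideal.
The \emph{Berstein--Schwarz class} $\bb\in H^1(G;I)$ is the image of $1\in H^0(G;\Fp)$
under the connecting homomorphism of
\begin{equation}\label{eq:augmentation}
0\to I\to R\to\Fp\to0\,.
\end{equation}
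Its powers are classes $\bb^j\in H^j(G;I^{\otimes j})$, with tensor products over $\Fp$ and $\bb^0=1$.

\begin{defi}
The \emph{genus} $\gamma(A)$ of an invariant subset $A\subset V^\times$
is the least $j\geq0$ such that $\bb^j$ vanishes on some invariant open neighborhood of $A$ in $V^\times$.
\end{defi}

Since $V^\times/G$ retracts by deformation onto $L(V)$, we have $\gamma(A)\leq\dim V$.
Also $\gamma(\emptyset)=0$. For a conical function $F$ on $V$ we write
$$
Z(F)=\{\,x\in V^\times\mid F(x)\leq0\,\}\,.
$$

\begin{prop}\label{prop:genus}
The genus has the following properties.
\begin{enumerate}[(i)]
\item \emph{(Monotonicity.)} If a continuous equivariant map $V^\times\to V'$
sends $A$ into $A'\subset V'^\times$ then $\gamma(A)\leq\gamma(A')$.
\item \emph{(Subadditivity.)} $\gamma(A\cup B)\leq\gamma(A)+\gamma(B)$.
\item \emph{(Normalization.)} $\gamma(V^\times)=\dim V$,
and $\gamma(A)\leq1$ if $A$ is a finite union of rays.
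\item \emph{(Duality.)} $\gamma(\{F>0\})+\gamma(Z(F))\leq\dim V+2$
for every conical function $F$ on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $\bb^j$ vanishes on a neighborhood of $A'$ then it vanishes on the preimage of that neighborhood.

(ii) Suppose that $\bb^j$ vanishes on $U$ and $\bb^l$ on $U'$, and let $X=(U\cup U')/G$.
On $X$ these classes lift to the cohomology of $(X,U/G)$ and of $(X,U'/G)$.
Their product therefore comes from the cohomology of $(X,X)$, which is zero.

(iii) Let $d=\dim V>0$. We show by induction that $\bb^j\neq0$ on $L(V)$ for $1\leq j\leq d-1$.
As $S(V)$ is connected, $H^0(L(V);R)=R^G$.
This is spanned by the sum of the elements of $G$, whose augmentation is $p=0$.
Hence $\bb\neq0$ on $L(V)$.
Next, multiplication by $\bb$ on $H^j(L(V);I^{\otimes j})$
is the connecting homomorphism of \eqref{eq:augmentation} tensored with $I^{\otimes j}$.
Its kernel is thus the image of $H^j(L(V);R\otimes I^{\otimes j})$.
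For $0<j<d-1$ this group is zero,
because $R\otimes I^{\otimes j}$ is a free $R$-module
and $H^j(L(V);R)=H^j(S(V);\Fp)=0$. This completes the induction.
Finally, a finite invariant union of rays has an invariant neighborhood $U$
for which the covering $U\to U/G$ is trivial, and $\bb$ vanishes on such a $U$.

(iv) Let $\dim V=2r$. We may assume that $\{F>0\}$ is non-empty.
Let $O$ be its image in $L(V)$, which is open,
and let $a\leq r-1$ be the largest integer such that $\beta^a$ is non-zero on $O$.
By (H2), $\gamma(\{F>0\})\leq2a+2$.
Choose a class in $H_{2a}(O;\Fp)$ that pairs non-trivially with $\beta^a$.
Its image in the closed oriented manifold $L(V)$ is non-zero,
so by (H1) the Poincar\'e dual of this image is a non-zero multiple of $\eta\beta^{r-1-a}$.
By Poincar\'e duality for $O$ \cite[Theorem 3.35]{Ha},
the dual class comes from $H^*_c(O;\Fp)$,
and so it vanishes on $L(V)\ssminus C$ for some compact $C\subset O$.
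Its Bockstein vanishes there too. Thus $\beta^{r-a}$ vanishes on a neighborhood of $Z(F)$,
and (H2) gives $\gamma(Z(F))\leq2r-2a$.
\end{proof}

\subsection*{The index of a conical function}

We build stability into the definition, which spares us the Thom isomorphism.
Denote by $0_W$ the zero function on a representation $W$.

\begin{defi}
The \emph{index} of a conical function $F$ on $V$ is
$$
\ind(F)=\min_W\big(\gamma(Z(F\oplus0_W))-\dim W\big)\,,
$$
where $W$ ranges over all representations.
\end{defi}

The minimum exists: $Z(F\oplus0_W)$ contains $0\times W^\times$, so every term is a non-negative integer.
Directly from the definition,
\begin{equation}\label{eq:tautological}
\ind(F)\leq\gamma(Z(F))\qquad\text{and}\qquad\ind(F\oplus0_W)\geq\ind(F)+\dim W\,.
\end{equation}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $F$ and $F'$ be conical functions on $V$ and $V'$, and let $B\subset V^\times$ be invariant.
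If a continuous equivariant map $T\colon V\to V'$ sends $Z(F)\ssminus B$ into $Z(F')$ then
$$
\ind(F)\leq\ind(F')+\gamma(B)\,.
$$
In particular, the index is unchanged by equivariant homeomorphisms,
and $F\geq F'$ implies $\ind(F)\leq\ind(F')$.
\end{lemma}

\begin{proof}
By equivariance $T(0)=0$.
Hence $T\times\id_W$ sends $Z(F\oplus0_W)\ssminus(B\times W)$ into $Z(F'\oplus0_W)$,
while $B\times W$ projects to $B$.
Apply Proposition \ref{prop:genus}(i) and (ii), and minimize over $W$.
\end{proof}

\begin{prop}\label{prop:index}
Let $F$ be a conical function on $V$.
\begin{enumerate}[(i)]
\item \emph{(Lefschetz property.)} For a subrepresentation $V'\subset V$,
$$
0\leq\ind(F)-\ind(F|_{V'})\leq\dim V-\dim V'\,.
$$
\item \emph{(Quasi-additivity.)} For a conical function $F'$ on a representation $V'$,
$$
0\leq\ind(F)+\ind(F')-\ind(F\oplus F')\leq2\,.
$$
\item \emph{(Stability.)} Let $P$ be an invariant Hermitian form,
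and let $W$ be the sum of its eigenspaces with eigenvalue $\leq0$.
Then $\ind(P)=\dim W$ and $\ind(F\oplus P)=\ind(F)+\ind(P)$.
\item \emph{(Perturbation.)} Suppose that $F$ is $\mathcal C^1$ with Lipschitz gradient,
and let $K$ be the set of its non-zero critical points.
There is $\delta>0$ such that any two conical functions $F'$ and $F''$
that are within $\delta$ of $F$ on $S(V)$ satisfy $|\ind(F')-\ind(F'')|\leq\gamma(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma \ref{lem:comparison} to the inclusion $V'\to V$ with $B=\emptyset$,
and to the orthogonal projection $V\to V'$ with $B=V\ssminus V'$.
The latter set projects into $(V'^\perp)^\times$, so its genus is at most $\dim V-\dim V'$.

(ii) If $(x,x')\in Z(F\oplus F')$ then $x\in Z(F)$ or $x'\in Z(F')$.
So $\gamma(Z(F\oplus F'))\leq\gamma(Z(F))+\gamma(Z(F'))$.
Applying this to $F\oplus0_W$ and $F'\oplus0_{W'}$ and minimizing gives the first inequality.
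For the second, observe that $Z(F\oplus0_{V'})$ is contained in
the union of $Z(F\oplus F')$ and $V\times\{F'>0\}$.
By \eqref{eq:tautological}, comparison and duality,
\begin{align*}
\ind(F)+\dim V'\leq\ind(F\oplus0_{V'})
&\leq\ind(F\oplus F')+\gamma(\{F'>0\})\\
&\leq\ind(F\oplus F')+\dim V'+2-\ind(F')\,.
\end{align*}

(iii) The orthogonal projection sends $Z(P)$ into $W^\times$, so $\ind(P)\leq\dim W$.
On $V\oplus W$ we have $F\oplus P\leq F\oplus0_W$.
Using \eqref{eq:tautological}, comparison and (ii) we get
$$
\ind(F)+\dim W\leq\ind(F\oplus P)\leq\ind(F)+\ind(P)\leq\ind(F)+\dim W\,.
$$

(iv) Take an invariant open set $U\supset K$ with $\gamma(U)=\gamma(K)$,
and let $B=\{x\neq0\mid x/|x|\in U\}$. Then $\gamma(B)\leq\gamma(K)$.
By compactness and homogeneity there is $c>0$ such that $|\nabla F(x)|\geq c\,|x|$ for $x\notin B$.
Let $\ell>0$ be a Lipschitz constant for $\nabla F$, let $s=1/(2\ell)$,
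and put $T(x)=x-s\nabla F(x)$.
This map is equivariant, and $\frac12|x|\leq|T(x)|\leq2|x|$.
By Taylor's inequality, $F(T(x))\leq F(x)-\frac s2|\nabla F(x)|^2$.
So for $x\notin B$ we have
$$
F''(T(x))\leq F'(x)+\big(5\delta-\tfrac12sc^2\big)|x|^2\,.
$$
If $\delta=sc^2/10$ then $T$ sends $Z(F')\ssminus B$ into $Z(F'')$,
and so $\ind(F')\leq\ind(F'')+\gamma(K)$.
The roles of $F'$ and $F''$ are symmetric.
\end{proof}

\section{The non-linear Maslov index}\label{sec:maslov}

\subsection*{Definition and quasimorphism property}

For a word $\sigma$ of length $N$ we put
$$
\mu(\sigma)=n(N+1)-\ind(F_\sigma)\,.
$$
In the situation of Proposition \ref{prop:merging},
comparison and stability give $\ind(F_\sigma)=\ind(F_{\sigma'})+2n$.
Thus \emph{merging does not change $\mu$}.

In what follows a \emph{path} is a continuous path $\{\Phi_t\}_{t\in[0,1]}$
of conical maps with $\Phi_0=\id$.
For every path, and uniformly for every compact family of paths,
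there is $\epsilon>0$ such that $\Phi_t\Phi_{t'}^{-1}$ is small whenever $|t-t'|\leq3\epsilon$.
Call a subdivision $0=t_0\leq\dots\leq t_N=1$ \emph{fine}
if $N\geq3$ is odd and its mesh is at most such an $\epsilon$.
A fine subdivision defines the word $\sigma_j=\Phi_{t_j}\Phi_{t_{j-1}}^{-1}$.

\begin{prop}\label{prop:well-defined}
The number $\mu(\sigma)$ is independent of the fine subdivision,
and depends only on the homotopy class of the path with fixed endpoints.
\end{prop}

\begin{proof}
Call $(\Psi_0,\dots,\Psi_N)$ a \emph{chain} if $N\geq3$ is odd
and $\Psi_l\Psi_j^{-1}$ is small for $0<l-j\leq3$.
It has the word $(\Psi_j\Psi_{j-1}^{-1})_j$, and so a value of $\mu$.
Deleting two adjacent interior terms of a chain amounts to merging three entries of its word.
Every interior term has an interior neighbor,
so two chains that differ in a single interior term have the same $\mu$.
Being a chain is an open condition.
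Changing the terms one at a time, we see that $\mu$ is locally constant
on the space of chains with given $N$, $\Psi_0$ and $\Psi_N$.

A fine subdivision gives the chain $(\Phi_{t_j})_j$.
Repeating $t_0$ two more times replaces $\sigma_1$ by $(\id,\id,\sigma_1)$, which does not change $\mu$.
So it suffices to compare fine subdivisions with the same $N$,
and these are joined through fine subdivisions by linear interpolation.
Similarly, for a homotopy with fixed endpoints,
one sufficiently fine subdivision gives a continuous family of chains with fixed ends.
\end{proof}

We denote this number by $\mu(\{\Phi_t\})$.
The \emph{non-linear Maslov index} of an element of $\wt{\Cont}_0(L_k^{2n-1})$
is the value of $\mu$ on the lift of any representative.

\begin{ex}[The Reeb flow]\label{ex:Reeb}
The lift of $\{r_{Tt}\}$ is $\{e^{iTt}\}$.
For large odd $N$, the uniform subdivision gives the Hermitian form
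$F_\sigma=Q_N+\tan(T/2N)\,|w|^2$.
By Lemma \ref{lem:critical}(ii), its non-positive eigenvalues correspond to
the integers $m$ with $T/2\pi\leq m\leq(N-1)/2$.
Hence $\ind(F_\sigma)=n(N+1)-2n\lceil T/2\pi\rceil$ and $\mu=2n\lceil T/2\pi\rceil$,
as stated in Theorem \ref{thm:main}.
\end{ex}

The next proposition proves Theorem \ref{thm:main}(i).

\begin{prop}[Quasimorphism property]\label{prop:quasimorphism}
Any two paths satisfy
$$
-2n\leq\mu(\{\Phi_t\Psi_t\})-\mu(\{\Phi_t\})-\mu(\{\Psi_t\})\leq2\,.
$$
If $\Phi_t=e^{iTt}$ then the upper bound can be replaced by $0$.
\end{prop}

\begin{proof}
The path $\{\Phi_t\Psi_t\}$ is homotopic with fixed endpoints
to $\{\Psi_t\}$ followed by $\{\Phi_t\Psi_1\}$.
Let $\sigma$ and $\tau$ be the words of $\{\Phi_t\}$ and $\{\Psi_t\}$
for a sufficiently fine uniform subdivision.
Then $(\tau,\sigma,\id)$ is the word of a fine subdivision of the concatenation,
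with the last point repeated.
The normalizing constants cancel, and the quantity to be estimated is
$$
\big(\ind(F_\tau)+\ind(F_\sigma)-\ind(F_\tau\oplus F_\sigma)\big)
-\big(\ind(F_{(\tau,\sigma,\id)})-\ind(F_\tau\oplus F_\sigma)\big)\,.
$$
The first bracket lies in $[0,2]$ by quasi-additivity,
and by stability it is zero if $F_\sigma$ is a Hermitian form.
By \eqref{eq:concatenation}, $F_\tau\oplus F_\sigma$ is, up to an equivariant isomorphism,
the restriction of $F_{(\tau,\sigma,\id)}$ to a subrepresentation of codimension $2n$.
So the second bracket lies in $[0,2n]$ by the Lefschetz property.
\end{proof}

\subsection*{Positivity}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\sigma$ be the word of the lift of $\{\phi_t\}$ for a fine uniform subdivision.
The entry $\sigma_j$ is the end of the smooth path of small maps $\Phi_t\Phi_{t_{j-1}}^{-1}$,
$t\in[t_{j-1},t_j]$, which starts at the identity.
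We integrate the last formula of Lemma \ref{lem:elementary} along this path.
If $\{\phi_t\}$ is non-negative we find $f_{\sigma_j}\geq0$,
and if it is positive we find $f_{\sigma_j}>0$ off the origin.
So $F_\sigma\geq Q_N+c\,|w|^2$, with $c=0$ in the first case and some $c>0$ in the second.
By Lemma \ref{lem:critical}(ii), the index of the right hand side is $n(N+1)$ if $c=0$
and at most $n(N-1)$ if $c>0$.
By comparison, $\mu(\sigma)\geq0$ and $\mu(\sigma)\geq2n$ respectively.
\end{proof}

\subsection*{Relation with discriminant points}

\begin{prop}\label{prop:jumps}
Let $\{\Phi_{s,t}\}_{t\in[0,1]}$ be a continuous family of paths, with $s$ in a compact interval.
Put $m(s)=\mu(\{\Phi_{s,t}\}_t)$, and let $D_s$ be the set of non-zero fixed points of $\Phi_{s,1}$.
Then every $s$ has a neighborhood on which any two values of $m$ differ by at most $\gamma(D_s)$.
Consequently, if $D_s=\emptyset$ for all $s\in[s_0,s_1]$ then $m(s_0)=m(s_1)$,
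and if $D_s=\emptyset$ for all $s\in[s_0,s_1]$ other than $\underline s$
then $|m(s_0)-m(s_1)|\leq\gamma(D_{\underline s})$.
\end{prop}

\begin{proof}
Use one fine subdivision for the whole family.
The resulting generating functions $F_s$ depend continuously on $s$.
By Lemma \ref{lem:critical}(i), the equivariant map $q$
sends the set $K_s$ of non-zero critical points of $F_s$ into $D_s$.
So $\gamma(K_s)\leq\gamma(D_s)$,
and the first claim is Proposition \ref{prop:index}(iv).
It shows that $m$ is constant on every interval on which $D_s$ is empty.
In the last situation of the statement,
$m$ is thus constant on $[s_0,\underline s)$ and on $(\underline s,s_1]$,
and so it takes both values $m(s_0)$ and $m(s_1)$ in every neighborhood of $\underline s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Apply Proposition \ref{prop:jumps} to the family $\{\Phi_{st}\}_t$,
where $\{\Phi_t\}$ is the lift of $\{\phi_t\}$.
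If $\phi_s$ is not in the discriminant then $D_s$ is empty.
If $\phi_s$ has finitely many discriminant points then $D_s$ is a finite union of rays,
and $\gamma(D_s)\leq1$ by Proposition \ref{prop:genus}(iii).

It remains to see that a contactomorphism $\phi$ whose discriminant points are all non-degenerate
has finitely many of them.
In a chart, the discriminant points are the zeros of $y\mapsto(\phi(y)-y,\,g(y))$.
At a non-degenerate one this map is an immersion, so the zero is isolated.
The discriminant points thus form a closed discrete subset of a compact manifold.
\end{proof}

\section{Applications}\label{sec:applications}

As in \cite{EP,GKPS}, Theorem \ref{thm:main}(ii) rules out positive contractible loops,
since $\mu$ vanishes on the trivial class.
So lens spaces are orderable. We end with the count of translated points.

\begin{proof}[Proof of Corollary \ref{cor:translated}]
Let $\{\Phi_t\}$ be the lift of $\{\phi_t\}$, and put $m(s)=\mu(\{e^{ist}\Phi_t\}_t)$.
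The last sentence of Proposition \ref{prop:quasimorphism}, together with Example \ref{ex:Reeb},
gives $m(s\pm2\pi)\leq m(s)\pm2n$ for all $s$.
Hence $m(s+2\pi)=m(s)+2n$.

Suppose that $\phi_1$ has exactly $\nu<\infty$ translated points.
A ray fixed by $e^{is}\Phi_1$ lies over a translated point,
and this point determines $s$ modulo $2\pi$ because $\Phi_1$ commutes with $\Z_k$.
So the set $D_s$ of non-zero fixed points of $e^{is}\Phi_1$ is always a finite union of rays,
and it is non-empty for at most $\nu$ values of $s$ modulo $2\pi$.
Choose $s_0$ with $D_{s_0}=\emptyset$.
Proposition \ref{prop:jumps} gives $2n=m(s_0+2\pi)-m(s_0)\leq\nu$.
\end{proof}

\begin{thebibliography}{GKPS}

\bibitem[A1]{A1} S. Allais,
\emph{On periodic points of Hamiltonian diffeomorphisms of $\C\mathrm P^d$ via generating functions},
arXiv:2004.02165.

\bibitem[A2]{A2} S. Allais,
\emph{On the Hofer--Zehnder conjecture on $\C\mathrm P^d$ via generating functions}
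(with an appendix by E. Shelukhin), arXiv:2010.14172.

\bibitem[A3]{A3} S. Allais,
\emph{On the minimal number of translated points in contact lens spaces}, arXiv:2103.16260.

\bibitem[AAS]{AAS} S. Allais, P.-A. Arlove and S. Sandon,
\emph{Spectral selectors on lens spaces and applications to the geometry of the group of contactomorphisms},
arXiv:2402.13689.

\bibitem[AZ]{AZ} H. Amann and E. Zehnder,
\emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 539--603.

\bibitem[BS]{BS} G. Ben Simon,
\emph{The nonlinear Maslov index and the Calabi homomorphism},
Commun. Contemp. Math. \textbf{9} (2007), 769--780.

\bibitem[Be]{Be} I. Berstein,
\emph{On the Lusternik--Schnirelmann category of Grassmannians},
Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 129--134.

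\bibitem[Br]{Br} K. S. Brown,
\emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CKZ]{CKZ} D. Cant, E. Kilgore and J. Zhang,
\emph{Equivariant Floer cohomology for contactomorphisms of quotient spaces}, arXiv:2602.21152.

\bibitem[Ch]{Ch} M. Chaperon,
\emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 293--296.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd,
\emph{Fixed point free involutions and equivariant maps},
Bull. Amer. Math. Soc. \textbf{66} (1960), 416--441.

\bibitem[DKV]{DKV} H. R. Daneshpajouh, R. Karasev and A. Volovikov,
\emph{Hedetniemi's conjecture from the topological viewpoint}, arXiv:1806.04963.

\bibitem[EP]{EP} Y. Eliashberg and L. Polterovich,
\emph{Partially ordered groups and geometry of contact transformations},
Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

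\bibitem[FH]{FH} E. Fadell and S. Husseini,
\emph{Category weight and Steenrod operations},
Bol. Soc. Mat. Mexicana (2) \textbf{37} (1992), 151--161.

\bibitem[Giv]{Giv} A. B. Givental,
\emph{Nonlinear generalization of the Maslov index},
in Theory of singularities and its applications, Adv. Soviet Math. 1, Amer. Math. Soc., 1990, 71--103.

\bibitem[GG]{GG} R. Gomes and G. Granja,
\emph{The cohomological index of free $\Z/p$-actions is not additive with respect to join},
arXiv:2012.06378.

\bibitem[GKPS]{GKPS} G. Granja, Y. Karshon, M. Pabiniak and S. Sandon,
\emph{Givental's non-linear Maslov index on lens spaces},
Int. Math. Res. Not. (2021), no. 23, 18225--18299; arXiv:1704.05827.

\bibitem[Ha]{Ha} A. Hatcher,
\emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[RO]{RO} P. de M. Rios and A. Ozorio de Almeida,
\emph{A variational principle for actions on symmetric symplectic spaces}, arXiv:math-ph/0203012.

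\bibitem[San]{San} S. Sandon,
\emph{A Morse estimate for translated points of contactomorphisms of spheres and projective spaces},
Geom. Dedicata \textbf{165} (2013), 95--110.

\bibitem[Sch]{Sch} A. S. Schwarz,
\emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem[Th]{Th} D. Th\'eret,
\emph{Rotation numbers of Hamiltonian isotopies in complex projective spaces},
Duke Math. J. \textbf{94} (1998), 13--27.

\end{thebibliography}

\end{document}
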